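\documentclass[twoside]{amsart}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\C}[1]{\mathbf{#1}}
\newcommand{\To}{\longrightarrow}
\newcommand{\free}[1]{\langle #1\rangle}
\newcommand{\sym}[1]{\operatorname{Sym}(#1)}
\newcommand{\Lp}{\mathcal{L}}
\newcommand{\Ob}[1]{\Omega^{#1}_\bullet}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\map}{map}
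\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Sec}{Sec}

\begin{document}

\title{Smash products for homotopy groups of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the lax symmetric monoidal structure of secondary homotopy groups, due to Baues and Muro, to homotopy groups of every order. Square groups are replaced by Magnus algebras. These give rise to nilpotent groups of any class, and their tensor product models the smash product of connective spectra. The least nilpotency class needed in each order is determined.
\end{abstract}
\maketitle
\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section*{Introduction}

Let $\Pi_nX$ be the additive homotopy group of a pointed space $X$, that is, $\pi_nX$ for $n\geq2$, its abelianization for $n=1$, and $\Z[\pi_0X]$ for $n=0$. Smashing maps of spheres defines a pairing
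\begin{equation*}\tag{1}
\Pi_nX\otimes\Pi_mY\To\Pi_{n+m}(X\wedge Y).
\end{equation*}
Baues and Muro \cite{BM3} lifted (1) to order two. Their secondary homotopy group $\Pi_{n,*}X$ is a two-term complex of groups of nilpotency class $2$, with homology $\pi_nX$ and $\pi_{n+1}X$ for $n\geq3$. Their main theorem provides a pairing
\begin{equation*}\tag{2}
\Pi_{n,*}X\odot\Pi_{m,*}Y\To\Pi_{n+m,*}(X\wedge Y)
\end{equation*}
for which $\Pi_{*,*}$ is lax symmetric monoidal. The theorem rests on the tensor product $\odot$ of square groups of Baues, Jibladze and Pirashvili \cite{BJP}. This product is defined only in class $2$, and class $2$ does not see the square of the Hopf map.

In this paper we lift (1) to all orders. By a homotopy group of order $k+1$ we mean an algebraic object which records $k+1$ consecutive homotopy groups together with their Postnikov invariants. For $1\leq c\leq\infty$ we introduce \emph{Magnus algebras} of class $c$. Such an algebra is a list of $c$ abelian groups with diagonals and products, and it determines a nilpotent group of class $c$. The tensor product of Magnus algebras is the termwise tensor product of abelian groups. We construct simplicial Magnus algebras $\Pi^c_nX$ and pairings
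\begin{equation*}\tag{3}
\Pi^c_nX\otimes\Pi^c_mY\To\Pi^c_{n+m}(X\wedge Y)
\end{equation*}
which satisfy the axioms of a lax symmetric monoidal functor strictly (Theorem \ref{main}). They are equivariant for a higher version of the sign group action (Theorem \ref{action}). For $c=2$ one recovers $\Pi_{n,*}X$ and (2) from (3), in all degrees $n,m\geq0$ (Theorem \ref{compare}).

Let $X\free{n}$ be the $(n-1)$-connected cover of $X$. We show that $\Pi^c_nX$ records the stable homotopy type of $X\free{n}$ in dimensions $n,\dots,n+k$, for all $X$, if and only if $c\geq c(k)$, where
\begin{equation*}\tag{4}
c(k)=\begin{cases}2^k,&0\leq k\leq3,\\ 2^{k-1},&k\geq4,\end{cases}
\end{equation*}
see Theorem \ref{type}. For $n\geq k+2$ the homotopy groups recorded are $\pi_nX,\dots,\pi_{n+k}X$. Thus orders $1,2,3,4,5,6$ need class $1,2,4,8,8,16$. The break in (4) comes from the relation $\eta^4=0$. For $c=\infty$ all orders are recorded at once.

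We also prove that the algebraic target is a complete model. Flat simplicial Magnus algebras of class $c\geq c(k)$, with their tensor product, are equivalent as a symmetric monoidal homotopy theory to stable $k$-types with the smash product. For $c=\infty$ one obtains all connective spectra (Corollary \ref{ktypes}). As an application, the ring spectrum which Schwede \cite{S2} associates to the theory of nilpotent groups of class $c$ is an $E_\infty$-ring (Theorem \ref{model}).

The closest earlier results are those of \cite{BM3} and their version for spectra in \cite{BM4}, both in order two. Baues and Blanc \cite{BB} proposed Postnikov stems as homotopy groups of higher order; these are spaces rather than algebraic objects. The categorical models of stable $k$-types in \cite{JO,GJO,MOPSV} are not concerned with the smash product. It is well known that connected covers are multiplicative up to coherent homotopy, so the content of (3), as of (2), lies in its strict algebraic form. Lydakis' smash product of $\Gamma$-spaces \cite{Ly} is a strict model of a different kind, defined by a coend, and we use it as a tool. The equations defining the group of a Magnus algebra are those found by Chen, Fox and Lyndon \cite{CFL} for Magnus expansions in free groups. The use of the lower central series, and the bound $2^k$, go back to Curtis \cite{Cu}; see \cite{S2} for the stable setting. Related descriptions of homotopy types by diagonals subject to a Frobenius condition occur in \cite{He,Ho}.

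There are three parts. Part \ref{I} develops the algebra. Part \ref{II} defines the functors $\Pi^c_n$ and states the main results. Part \ref{III} constructs the pairing (3) and contains the proofs.

\part{Magnus algebras and their tensor product}\label{I}

Here we define Magnus algebras, single out the flat ones, and relate class two to square groups. We fix $1\leq c\leq\infty$. For a pointed set $E$ we write $\free{E}$ and $\Z[E]$ for the free group and the free abelian group on $E-*$. The lower central series is denoted by $\gamma_j$, and $\Lie_j$ is the degree $j$ part of the free Lie ring. An integer $n$ also stands for the set $\{1,\dots,n\}$.

\section{Magnus algebras and nilpotent groups}

\begin{defn}
A \emph{Magnus algebra} $A$ consists of the following data.
\begin{enumerate}
\item A contravariant functor $I\mapsto A(I)$, $f\mapsto f^*$, from non-empty finite sets and surjections to abelian groups. We call it the underlying \emph{presheaf}, and we call $A(n)$ the part of \emph{arity} $n$.
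\item Natural products $A(I)\otimes A(J)\to A(I\sqcup J)$, which are associative and commutative with respect to the canonical bijections.
\end{enumerate}
It is of \emph{class $c$} if $A(I)=0$ for $|I|>c$. These algebras form a category $\C{mag}_c$. The \emph{tensor product} is
$$(A\otimes B)(I)=A(I)\otimes B(I),$$
with all operations defined factorwise. We write $A_{\leq d}$ for the quotient of $A$ by the arities $>d$.
\end{defn}

In the language of operads, $A$ is a bimodule over the non-unital commutative operad and $\otimes$ is the Hadamard product, compare \cite{AM}. The category $\C{mag}_c$ is complete and cocomplete. Limits are formed in each arity, and coproducts are given for $|J|\leq c$ by
\begin{equation}\label{coprod}
\Big(\coprod_{\lambda\in\Lambda}A^\lambda\Big)(J)=\bigoplus_{\varphi\colon J\to\Lambda}\ \bigotimes_{\lambda\in\varphi(J)}A^\lambda(\varphi^{-1}\lambda).
\end{equation}

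A pointed set $E$ yields the Magnus algebra $\M[E]$ with $\M[E](I)=\Z[E]^{\otimes I}$ for $|I|\leq c$. A basis consists of the maps $I\to E-*$, the operator $f^*$ is precomposition, and the product is juxtaposition. Clearly
$$\M[E]\otimes\M[E']\cong\M[E\wedge E'],$$
and $\C{mag}_c$ is symmetric monoidal with unit $\M[S^0]$. Let $P_I$ be the projective presheaf for which $P_I(J)$, $|J|\leq c$, is free on the surjections $J\to I$. Sorting maps by their image we get an isomorphism of presheaves
\begin{equation}\label{split}
\M[E]\cong\bigoplus_{I}P_I,\qquad I\subset E-*\text{ finite and non-empty}.
\end{equation}

\begin{lem}\label{yoneda}
A homomorphism $\Z[E]^{\otimes I}\to\Z[E]^{\otimes J}$ which is natural in the pointed set $E$ is in a unique way a linear combination of operators $f^*$ with $f\colon J\to I$ surjective.
\end{lem}

\begin{proof}
It is determined by its value on the identity of $I$, for $E=I_+$. This value is a combination of maps $J\to I$. It dies when any element of $I$ is sent to the base point, so only surjections occur.
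\end{proof}

We now attach a group to $A$. Adjoin a unit by setting $A(\emptyset)=\Z$, and put
$$\hat A=\prod_{n\geq0}A(n),\qquad \hat A^{[2]}=\prod_{p,q\geq0}A(p\sqcup q).$$
These are rings under concatenation, which in the second case is performed in each block separately. For $x,y\in\hat A$ define $x\boxtimes y$ and $\delta x$ in $\hat A^{[2]}$ by
$$(x\boxtimes y)_{p,q}=x_py_q,\qquad(\delta x)_{p,q}=\sum_{r}\sum_{f}f^*x_r,$$
where $f\colon p\sqcup q\to r$ runs over the surjections which are strictly increasing on both blocks. Such an $f$ is the same as a pair of subsets covering $r$. A pair covering $r+r'$ is a pair covering $r$ together with a pair covering $r'$, so $\delta$ is a ring homomorphism. Also $(x\boxtimes y)(x'\boxtimes y')=xx'\boxtimes yy'$.

\begin{defn}
The \emph{group of $A$} is the following group of units of $\hat A$:
$$G(A)=\{x\in\hat A\mid x_0=1,\ \delta x=x\boxtimes x\}.$$
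We let $G^j(A)$ be the subgroup defined by $x_1=\dots=x_{j-1}=0$, and we set
$$\Lp_j(A)=\{a\in A(j)\mid(\delta a)_{p,q}=0\text{ for }p+q=j,\ p,q\geq1\}.$$
\end{defn}

We have $[G^i,G^j]\subset G^{i+j}$, so $G(A)$ is nilpotent of class at most $c$ when $c$ is finite. The map $x\mapsto x_j$ is a monomorphism
\begin{equation}\label{layer}
G^j(A)/G^{j+1}(A)\To\Lp_j(A).
\end{equation}
The functor $G$ preserves limits. For finite $c$ it is given by a finite limit, so it preserves filtered colimits too. The functor $\Lp_j$ depends only on the presheaf, is additive, and preserves filtered colimits.

For $A=\M[E]$ the ring $\hat A$ consists of non-commutative power series in $E-*$, truncated above degree $c$, and $1+e\in G(A)$ for $e\in E$. For $j\leq c$ the group $\Lp_j(A)$ consists of the primitive tensors of degree $j$, so it is $\Lie_j\Z[E]$. By the theorem of Magnus and Witt, $e\mapsto1+e$ identifies $\gamma_j\free{E}/\gamma_{j+1}\free{E}$ with this group, see \cite{MKS} Chapter 5. Hence
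\begin{equation}\label{magnus}
\free{E}/\gamma_{c+1}\free{E}\cong G(\M[E]),\qquad c<\infty.
\end{equation}

\section{Exterior cup-products and flat Magnus algebras}

Let $K$ be a finite pointed set, and consider words $v$ in the alphabet $K-*$. Let $v_+$ be the set of positions of $v$ with a base point added. An \emph{occurrence} $\alpha\colon w\to v$ is an increasing injection of positions which preserves the letters. It induces a retraction $v_+\to w_+$ sending the other positions to the base point. Using these retractions we define
$$Q^K=\lim_v\M[v_+],\qquad Q=Q^{S^0}.$$
For $w$ of length $r$, $1\leq r\leq c$, let $\xi_w\in Q^K(r)$ be the element whose component at $v$ is the sum of all occurrences $w\to v$.

\begin{lem}\label{generic}
The presheaf $Q^K$ is a direct sum of copies of the $P_r$, with generators $\xi_w$. The element $\xi=1+\sum_w\xi_w\otimes w$ lies in $G(Q^K\otimes\M[K])$ and induces a natural bijection
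$$\Hom(Q^K,A)\cong G(A\otimes\M[K]).$$
\end{lem}

\begin{proof}
An element of $Q^K(J)$ is an integer-valued function on the pairs $(v,f)$, with $f$ a map from $J$ to the positions of $v$, which takes the same value on $(w,f)$ and on $(v,\alpha f)$. Every $f$ is uniquely a surjection followed by an occurrence. So the values on the finitely many pairs $(w,f)$ with $f$ surjective can be prescribed freely, and the $f^*\xi_w$ form a basis.

The component of $\xi$ at $v=v_1\cdots v_m$ is $\prod_{i=1}^m(1+i\otimes v_i)$. Hence $\xi$ lies in the group. Given $x=1+\sum x_w\otimes w$ in $G(A\otimes\M[K])$, there is a unique map of presheaves with $\xi_w\mapsto x_w$. It preserves products, because the equations defining $G$ express $\xi_u\xi_w$ and $x_ux_w$ by the same linear formula.
\end{proof}

\begin{lem}\label{cup}
There is a natural operation $\#\colon G(A)\times G(B)\to G(A\otimes B)$ with $(x\#y)_1=x_1\otimes y_1$.
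\end{lem}

\begin{proof}
By Lemma \ref{generic} it suffices to define $\xi\#\xi\in G(Q\otimes Q)$. The same count of bases gives $Q\otimes Q=\lim_{m,n}\M[m_+\wedge n_+]$. The products $\prod_{(i,j)}(1+i\wedge j)$, taken in lexicographic order, are compatible with the retractions, and they define the required element.
\end{proof}

On free nilpotent groups $\#$ is the left exterior cup-product of \cite{BM3} Section 3. The other lexicographic order gives the right one.

For a non-empty finite set $I$ let $A^{(I)}$ be the Magnus algebra with $A^{(I)}(J)=A(J\times I)$. Let $A^\circ(I)$ be the image of the homomorphism $G(A^{(I)})\to A(I)$, $x\mapsto x_1$. The operators $f^*$ and the products of $A$ give morphisms $A^{(I)}\to A^{(I')}$ and $A^{(I)}\otimes A^{(I')}\to A^{(I\sqcup I')}$. Together with Lemma \ref{cup} this shows that $A^\circ$ is a Magnus subalgebra of $A$.

\begin{defn}\label{flatdef}
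An object $A$ of $\C{mag}_c$ is \emph{flat} if
\begin{enumerate}
\item its presheaf is a filtered colimit of finite sums of presheaves $P_I$,
\item the abelian group $A(1)$ is free,
\item $A^\circ=A$.
\end{enumerate}
A simplicial Magnus algebra is flat if it is flat in each simplicial degree.
\end{defn}

\begin{prop}\label{closure}
The algebras $\M[E]$ and $Q^K$ are flat. Tensor products and coproducts of flat algebras are flat. If $A$ is flat and $d\leq c$, then $A_{\leq d}$ is flat in $\C{mag}_d$.
\end{prop}

\begin{proof}
The last assertion is clear, and so is condition (2) in all cases.

Condition (1) holds for $\M[E]$ and $Q^K$ by (\ref{split}) and Lemma \ref{generic}. For tensor products we use that $P_I\otimes P_{I'}$ is the sum of the $P_R$, where $R\subset I\times I'$ projects onto both factors. For coproducts we use (\ref{coprod}) and
$$\bigoplus_{J=J_1\sqcup J_2}P_I(J_1)\otimes P_{I'}(J_2)=P_{I\sqcup I'}(J).$$

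Condition (3) can be checked on algebra generators. This settles $\M[E]$ and coproducts. For tensor products we apply Lemma \ref{cup} to $A^{(I)}$ and $B^{(I)}$. Finally let $w$ be a word of length $r$. An occurrence $\alpha\colon w\to v$ gives an element $1+\alpha$ of $G(\M[v_+]^{(r)})$. The lexicographic products $\prod_\alpha(1+\alpha)$ are compatible as $v$ varies. They define an element of $G((Q^K)^{(r)})$ with first component $\xi_w$.
\end{proof}

The last product is the classical combinatorial formula for a James--Hopf invariant.

\section{Square groups and Magnus algebras of class two}

In this section $c=2$. We write $\tau$ for the transposition on $A(2)$ and $\Delta\colon A(1)\to A(2)$ for the operator induced by $2\to1$.

For a square group $M=(M_e,M_{ee},H,P)$ we use the notation of \cite{BM3} Sections 1 and 2. In particular $T=HP-1$, and $\Delta(x)=(x|x)_H-H(x)+TH(x)$ is a homomorphism. The identities
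$$PT=P,\quad P\Delta=0,\quad\Delta P=0,\quad T\Delta=-\Delta,\quad T(x|y)_H=-(y|x)_H$$
are proved in \cite{BJP}. They show that $M$ determines a Magnus algebra $\mathfrak{m}M$ with $\Coker P$ in arity $1$ and $M_{ee}$ in arity $2$, with diagonal $\Delta$, with $\tau=-T$, and with product $\bar x\bar y=(y|x)_H$. Conversely a Magnus algebra $A$ determines a square group $\Sq A$ with
$$(\Sq A)_e=G(A),\quad(\Sq A)_{ee}=A(2),\quad H(x)=\tau x_2,\quad P(z)=1+(\tau z-z).$$
The axioms follow from $(x|y)_H=y_1x_1$.

\begin{prop}\label{square}
The functor $\Sq$ identifies the flat Magnus algebras of class $2$ with a full symmetric monoidal subcategory of the category of square groups with the product $\odot$. It carries $\M[E]$ to $\Z_{nil}[E]$.
\end{prop}

\begin{proof}
By \cite{BJP} we have $(M\odot N)_{ee}=M_{ee}\otimes N_{ee}$ and $\Coker P^{M\odot N}=\Coker P^M\otimes\Coker P^N$. The formulas defining $H$ on $M\odot N$ show that $\tau$ and the product are computed factorwise. The same holds for $\Delta$. Indeed, put $a=(x|x)_H$ and $b=(y|y)_H$. Since $(1+\tau)H(x)=a-\Delta x$, the diagonal of $\bar x\otimes\bar y$ is
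$$a\otimes b-(1+\tau)\big(a\otimes H(y)+H(x)\otimes\Delta y\big)=\Delta x\otimes\Delta y.$$
So $\mathfrak m$ is symmetric monoidal, and clearly $\mathfrak m\Z_{nil}[E]=\M[E]$.

For flat $A$ the sequence
\begin{equation}\label{four}
A(1)\oplus A(2)\xrightarrow{(\Delta,\,1+\tau)}A(2)\stackrel{P}{\To}G(A)\To A(1)\To0
\end{equation}
is exact. At $A(1)$ this is Definition \ref{flatdef} (3). At the other two places it is a statement about the presheaf, which is immediate for $P_1$ and $P_2$. Hence $\mathfrak m\Sq A\cong A$. Conversely there is a natural morphism $M\to\Sq\mathfrak mM$, given by $x\mapsto1+\bar x+\tau H(x)$, which is the identity on $M_{ee}$. If $\mathfrak mM$ is flat it is bijective, by (\ref{four}) and the identities $P\Delta=0$ and $P(1+\tau)=0$ in $M$.
\end{proof}

\section{Homotopy groups of simplicial Magnus algebras}\label{gamma}

A $\Gamma$-space is a functor $F$ from finite pointed sets to pointed simplicial sets with $F(*)=*$. It extends to pointed simplicial sets by filtered colimits and diagonals. It defines a connective spectrum with $\pi_iF=\operatorname{colim}_m\pi_{i+m}F(S^m)$. We write $\Gamma^K$ for the representable $\Gamma$-spaces, and $\Sph=\Gamma^{S^0}$ for the sphere. We shall use the following known facts.
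\begin{itemize}
\item[(F1)] For a pointed simplicial set $E$ the assembly map $E\wedge F\to F(E\wedge-)$ is a stable equivalence, \cite{BF} 4.1. So is the map from a finite wedge to the product. Stable equivalences are closed under wedges, retracts, filtered colimits and diagonals of simplicial objects.
\item[(F2)] $\Gamma$-spaces have a symmetric monoidal smash product, and $F\wedge-$ preserves stable equivalences between wedges of representables \cite{Ly}. Monoids are called $\Gamma$-rings. The modules over a $\Gamma$-ring, localized at the stable equivalences, form the $\infty$-category of connective modules over the associated ring spectrum \cite{S1,MMSS}.
\item[(F3)] For a pointed simplicial set $V$ the natural map $|V|\wedge S^1\to B|\free{V}|$ is a weak equivalence \cite{Mil}. If $V$ is $(m-1)$-connected, $m\geq1$, then $\gamma_j\free{V}$ and $\Lie_j\Z[V]$ are $(m-1+\lceil\log_2j\rceil)$-connected \cite{Cu}.
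\item[(F4)] Put $\Ob{n}V=\Sing\map(S^n,|V|)$, where $\map$ is the pointed mapping space. For a simplicial object $[p]\mapsto V_p$ of $(n-1)$-connected pointed simplicial sets, the map $\diag\Ob{n}V_p\to\Ob{n}\diag V_p$ is a weak equivalence. This follows from \cite{BF} B.4 by induction on $n$.
\end{itemize}
Spaces are compactly generated. We use $S^n$ both for $(\Delta^1/\partial\Delta^1)^{\wedge n}$ and for its realization.

Let $N_c(K)=\free{K}/\gamma_{c+1}\free{K}$ for finite $c$, and let $N_\infty(K)=\free{K}$. Suppose that a $\Gamma$-space $F$ takes values in simplicial groups of class at most $c$. Then there is a pairing
\begin{equation}\label{subst}
N_c(K)\wedge F(K')\To F(K\wedge K'),
\end{equation}
which sends $(w,y)$ to the word $w$ with each letter $k$ replaced by $(k\wedge-)_*y$. In this way $N_c$ is a $\Gamma$-ring and $F$ is a left $N_c$-module. These are the $\Gamma$-rings of \cite{S2}. We have $N_1=H\Z$, and the unit $\Sph\to N_\infty$ is a stable equivalence by (F3).

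\begin{defn}
For a simplicial object $A$ of $\C{mag}_c$ let $UA$ be the $N_c$-module
$$(UA)(K)=G(A\otimes\M[K]).$$
The \emph{homotopy groups} of $A$ are
$$h_iA=\pi_iUA=\operatorname{colim}_m\pi_{i+m}G(A\otimes\M[S^m]).$$
A morphism is a \emph{$k$-equivalence} if it induces isomorphisms on $h_i$ for $i\leq k$, and a \emph{weak equivalence} if it does so for all $i$.
\end{defn}

The tensor product of simplicial Magnus algebras is formed in each simplicial degree. We write $\C{sflat}_c$ for the symmetric monoidal category of flat simplicial objects of $\C{mag}_c$.

\part{Homotopy groups of higher order as a lax symmetric monoidal functor}\label{II}

We first identify the homotopy theory described by $\C{sflat}_c$. We then define the functors $\Pi_n^c$, state their multiplicative properties, and specialize to order two.

\section{The tensor product as a model of the smash product}

Localizations of categories are understood as $\infty$-categories.

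\begin{thm}\label{model}
Let $1\leq c\leq\infty$.
\begin{enumerate}
\item The functor $U$ induces an equivalence from the localization of $\C{sflat}_c$ at the weak equivalences to connective $N_c$-modules. The same holds for the category of all simplicial objects of $\C{mag}_c$.
\item The tensor product of $\C{sflat}_c$ preserves weak equivalences. The ring spectrum $N_c$ has an $E_\infty$-structure for which the equivalence in (1) is symmetric monoidal. It carries $\M[-]$ to $N_c\wedge\Sigma^\infty(-)$, as a symmetric monoidal functor.
\end{enumerate}
\end{thm}

\begin{thm}\label{class}
The unit $\Sph\to N_c$ induces isomorphisms on $\pi_i$ for all $i\leq k$ if and only if $c\geq c(k)$. Here $c(k)=2^k$ for $k\leq3$ and $c(k)=2^{k-1}$ for $k\geq4$.
\end{thm}

These theorems are proved in Sections \ref{pmodel} and \ref{pclass}. A \emph{stable $k$-type} is a spectrum with homotopy groups in degrees $0,\dots,k$. Stable $k$-types form a symmetric monoidal $\infty$-category under the truncated smash product.

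\begin{cor}\label{ktypes}
The functor $U$ identifies the localization of $\C{sflat}_c$ at the $k$-equivalences with stable $k$-types if and only if $c\geq c(k)$. In this case the equivalence is symmetric monoidal. The localization of $\C{sflat}_\infty$ at the weak equivalences is the symmetric monoidal $\infty$-category of connective spectra.
\end{cor}

\begin{proof}
By Theorem \ref{model} the first localization consists of the $k$-truncated connective $N_c$-modules. The forgetful functor to stable $k$-types is conservative, and it has the symmetric monoidal left adjoint $\tau_{\leq k}(N_c\wedge-)$. The unit of this adjunction is invertible if and only if $\tau_{\leq k}\Sph\to\tau_{\leq k}N_c$ is an equivalence. Now apply Theorem \ref{class}. The last assertion follows from $\Sph\simeq N_\infty$.
\end{proof}

\section{Smash product for homotopy groups of higher order}

The functor $V\mapsto|V|\wedge S^n$ from pointed simplicial sets to $\C{Top}^*$ has a right adjoint. The associated comonad is
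$$\bot_nX=|\Sing\map(S^n,X)|\wedge S^n.$$
Following Beck \cite{Be} we resolve $X$ by this comonad and set
$$W_nX=\diag\big([p]\mapsto\Sing\bot_n^{p+1}X\big).$$
This is a model of $X\free{n}$, see Lemma \ref{cover}.

The functor $\Ob{n}$ of (F4) preserves finite limits. Applied in each arity it therefore carries simplicial Magnus algebras to simplicial Magnus algebras.

\begin{defn}
For $n\geq0$ we put
$$\Pi^c_nX=\Ob{n}\M[W_nX].$$
The \emph{additive homotopy group of order $k+1$} is the part of $\Pi_n^{c(k)}X$ in simplicial degrees $\leq k+1$.
\end{defn}

The $k$-type of $UA$ depends only on the simplicial degrees $\leq k+1$ of $A$, since $UA$ is the realization of the connective spectra $U(A_q)$. Restriction to these degrees commutes with the tensor product. So in each order the results below concern a finite diagram of abelian groups with linear and bilinear operations.

As in \cite{BM3}, let $\Omega^nX$ be the discrete pointed set of maps $S^n\to X$. We write $\tau_\wedge$ and $\tau_\otimes$ for the symmetries of $\wedge$ and $\otimes$, and $\tau_{n,m}\in\sym{n+m}$ for the permutation which exchanges two blocks of lengths $n$ and $m$. The groups $\sym{n}$ form a symmetric monoidal groupoid $\C{Sym}$ with symmetry $\tau_{n,m}$.

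\begin{thm}\label{main}
Let $1\leq c\leq\infty$. The simplicial Magnus algebra $\Pi^c_nX$ is flat and carries a natural right action of $\sym{n}$. There are natural $\sym{n}\times\sym{m}$-equivariant morphisms
$$\wedge\colon\Pi^c_nX\otimes\Pi^c_mY\To\Pi^c_{n+m}(X\wedge Y).$$
They are associative, they have a unit $\M[S^0]\cong\Pi_0^cS^0$, and they satisfy
$$(\tau_\wedge)_*\circ\wedge=\tau_{n,m}^*\circ\wedge\circ\tau_\otimes.$$
In other words, $(n,X)\mapsto\Pi^c_nX$ is a lax symmetric monoidal functor
$$\C{Sym}^{op}\times\C{Top}^*\To\C{sflat}_c.$$
Moreover there is a natural equivariant morphism $\iota\colon\M[\Omega^nX]\to\Pi_n^cX$ with $\iota(f)\wedge\iota(g)=\iota(f\wedge g)$.
\end{thm}

The next result says what this structure records. The pairing $W_nX\wedge W_mY\to W_{n+m}(X\wedge Y)$ which occurs in it lies over $X\wedge Y$, so it represents the canonical pairing of connected covers.

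\begin{thm}\label{type}
There are natural weak equivalences
$$\Pi^c_nX\otimes\M[S^n]\To\Ob{n}\M[W_nX\wedge S^n]\longleftarrow\M[W_nX]$$
which commute with the smash products and with the actions of the symmetric groups. Hence $U\Pi^c_nX\simeq N_c\wedge\Sigma^{-n}\Sigma^\infty X\free{n}$, compatibly with products. Moreover:
\begin{enumerate}
\item Fix $n\geq0$. The natural map $\pi^s_{n+i}X\free{n}\to h_i\Pi^c_nX$ is an isomorphism for all $X$ and all $i\leq k$ if and only if $c\geq c(k)$.
\item If $2^k\leq c<\infty$ and $n\geq k+2$, then $\pi_iG(\Pi_n^cX)\cong\pi_{n+i}X$ for $i\leq k$.
\end{enumerate}
\end{thm}

Note that $\pi_n^sX\free{n}=\Pi_nX$, and that $\pi^s_{n+i}X\free{n}=\pi_{n+i}X$ for $i\leq n-2$. In particular $\wedge$ induces the classical pairing on $h_0$. Both theorems are proved in Section \ref{construction}.

\section{The symmetric action}

In \cite{BM3} Section 8 the action of $\sym{n}$ is extended to an action of the group ring of a sign group. This expresses that a permutation acts by its sign up to a track. In higher order that ring is replaced by a model of the sphere spectrum.

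For a finite pointed set $K$ let $A^K$ be the product of copies of $A$ indexed by $K-*$. A \emph{right action} of a $\Gamma$-ring $R$ on a simplicial Magnus algebra $A$ assigns to each $\alpha\in R(K)_q$ a morphism $\alpha^*\colon A_q^K\to A_q$. We require naturality in $K$ and $[q]$, and the equations $1^*=1$ and $(\alpha\beta)^*=\beta^*\circ(\alpha^*)^{K'}$ for $\beta\in R(K')_q$.

Let $E\sym{n}$ be the contractible simplicial group $[p]\mapsto\sym{n}^{p+1}$, and put
$$\mathcal A_n(K)=\Sing\map(S^n,K\wedge S^n)\wedge E\sym{n}_+.$$
This is a $\Gamma$-ring under composition. Smash product and block sum define morphisms $\mathcal A_n\wedge\mathcal A_m\to\mathcal A_{n+m}$. The group $\sym{n}$ maps to the monoid $\mathcal A_n(S^0)$ by $\sigma\mapsto(\sigma,\sigma)$.

\begin{thm}\label{action}
The unit $\Sph\to\mathcal A_n$ is a stable equivalence. The action of $\sym{n}$ on $\Pi^c_nX$ extends to a natural right action of $\mathcal A_n$. The smash product is equivariant:
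$$\alpha^*(x_k)_k\wedge\beta^*(y_l)_l=(\alpha\wedge\beta)^*(x_k\wedge y_l)_{k,l}.$$
\end{thm}

This is also proved in Section \ref{construction}.

\section{Secondary homotopy groups}\label{secondary}

Let $c=2$. Recall that a quadratic pair module is a morphism of square groups $\partial\colon C_{(1)}\to C_{(0)}$ which is the identity on $ee$-groups. Its homology groups $h_0$ and $h_1$ are the cokernel and the kernel of $\partial\colon C_1\to C_0$.

Let $\M[E]\to A$ be a morphism of simplicial Magnus algebras, where $E$ is discrete and $A(2)$ is simply connected. The homotopy fibre of $\Sq\M[E]\to\Sq A$ is a simplicial square group. Let $C_{(1)}$ be its square group of components. Thus an element of $C_1$ is an element $w\in G(\M[E])$ together with a homotopy class of paths in $G(A)$ from $1$ to the image of $w$. Since $A(2)$ is simply connected, the projection
\begin{equation}\label{fibre}
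C_{(1)}\To\Sq\M[E]=\Z_{nil}[E]
\end{equation}
is an isomorphism on $ee$-groups. So it is a quadratic pair module.

For any $A$ there is a natural morphism
\begin{equation}\label{susp}
A\To\Ob{m}(A\otimes\M[S^m]),\qquad a\longmapsto(s\mapsto a\otimes s^{\otimes I})\quad\text{for }a\in A(I).
\end{equation}
For $m=3$ the target is simply connected in arity $2$. We let $\Sec_nX$ be the quadratic pair module (\ref{fibre}) associated to
$$\M[\Omega^nX]\stackrel{\iota}{\To}\Pi^2_nX\To\Ob{3}(\Pi^2_nX\otimes\M[S^3]).$$
By Theorem \ref{main} the group $\sym{n}$ acts on $\Sec_nX$. For $g\in\Omega^nX$ the smash product with $\iota(g)$ induces morphisms
\begin{equation}\label{mult}
\Sec_mY\To\Sec_{n+m}(X\wedge Y),\qquad\Sec_mY\To\Sec_{m+n}(Y\wedge X).
\end{equation}

\begin{thm}\label{compare}
For all $n\geq0$ there is a natural $\sym{n}$-equivariant isomorphism $\Pi_{n,*}X\cong\Sec_nX$ which is the identity on the $(0)$-level. It carries the left and right multiplications by $g$ of Baues and Muro to the morphisms (\ref{mult}).
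\end{thm}

The proof is given in Section \ref{pcompare}. These multiplications determine the whole pairing (2) of the introduction. Indeed, by the linearity relations of $\odot$, the $1$-level of $\Pi_{n,*}X\odot\Pi_{m,*}Y$ is generated by the image of $P$ and by the products in which one factor is a map from a sphere. The sign group action of \cite{BM2} is carried along by naturality, since $\free{f,t}=f_*\free{1_{S^n},t}$.

\begin{rem}
Proposition \ref{square} extends $\odot$ to higher class on flat objects only. We make no claim about arbitrary square groups. Like $\odot$, our tensor product does not preserve coproducts in general. For this reason Theorem \ref{main} is stated in terms of equivariant pairings. These are the data by which the product of symmetric sequences is characterized in \cite{BM3} Section 8.
\end{rem}

\part{The construction of the smash product and the proofs}\label{III}

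The main tool of this part is Lemma \ref{key}. It shows that a morphism of flat simplicial Magnus algebras is a weak equivalence as soon as it is one in arity $1$. Questions on tensor products and loop objects are reduced in this way to questions on abelian groups.

\section{The central series of a flat Magnus algebra}

\begin{lem}\label{onto}
If $A$ is flat then (\ref{layer}) is an isomorphism.
\end{lem}

\begin{proof}
We may assume $j\leq c$. Let $\theta\in\Z[\sym{j}]$ be the operator which sends $e_1\otimes\dots\otimes e_j$ to the Lie bracket $[\dots[e_1,e_2],\dots,e_j]$. The equality $\Lp_j(A)=\theta A(j)$ holds for $\M[E]$. By (\ref{split}) it holds for the presheaves $P_I$, and hence for all flat $A$. It remains to show that $\theta a$ is in the image of (\ref{layer}) for each $a\in A(j)$.

Consider the continuous homomorphism of power series rings
$$\phi\colon\Z\langle\!\langle E^{\wedge j}\rangle\!\rangle\To\Z\langle\!\langle E\rangle\!\rangle$$
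which sends $1+e_1\wedge\dots\wedge e_j$ to the iterated group commutator of $1+e_1,\dots,1+e_j$. It is natural in the pointed set $E$. Let $\phi^{[2]}$ be its completed tensor square. Then $\delta\phi=\phi^{[2]}\delta$, because both sides are continuous ring homomorphisms which agree on generators.

By Lemma \ref{yoneda} the components of $\phi$ and $\phi^{[2]}$ are linear combinations of operators $f^*$, and the last equation is an identity between such combinations. For an arbitrary Magnus algebra $A$ the same formulas therefore define maps $\phi\colon\widehat{A^{(j)}}\to\hat A$ and $\phi^{[2]}$ with $\delta\phi=\phi^{[2]}\delta$. The naturality of the product of $A$ gives $\phi^{[2]}(y\boxtimes y)=\phi y\boxtimes\phi y$. So $\phi$ maps $G(A^{(j)})$ to $G(A)$. By construction $\phi y=1+\theta y_1$ modulo arities $>j$. Since $A^\circ=A$ we can choose $y$ with $y_1=a$.
\end{proof}

\begin{lem}\label{key}
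Let $A$ and $B$ be objects of $\C{sflat}_c$.
\begin{enumerate}
\item If $2^k\leq d\leq c$, then $UA\to U(A_{\leq d})$ is an isomorphism on $\pi_i$ for $i\leq k$.
\item A morphism $A\to B$ is a weak equivalence provided $A(1)\to B(1)$ is a weak equivalence of simplicial abelian groups.
\item For a pointed simplicial set $E$ the maps $E\wedge UA\to U(A\otimes\M[E])$ and $N_c\wedge E\to U\M[E]$ are stable equivalences.
\end{enumerate}
\end{lem}

\begin{proof}
By Proposition \ref{closure} and Lemma \ref{onto}, $UA$ is the limit of the tower of surjections $U(A_{\leq j})\to U(A_{\leq j-1})$, $j\leq c$. The kernels are the $\Gamma$-spaces
$$K\longmapsto\Lp_j(A\otimes\M[K]).$$

(1) We claim that $\Lp_j(A\otimes\M[S^m])$ is $(m-1+\lceil\log_2j\rceil)$-connected for $m\geq1$. For $A=\M[E]$ with $E$ discrete this is (F3). The claim passes to retracts, sums and filtered colimits of presheaves, and then to diagonals, so it holds in general. The homotopy groups of the tower evaluated at $S^m$ are therefore eventually constant, and (1) follows.

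(2) Let $\Delta_j\colon A(1)\to A(j)$ be induced by $j\to1$. We claim that the natural map
$$A(1)\otimes\Lie_j\Z[K]\To\Lp_j(A\otimes\M[K]),\qquad a\otimes l\longmapsto\Delta_j(a)\otimes l,$$
is a stable equivalence of $\Gamma$-spaces. For $A=\M[E]$ with $E$ finite it is the map
$$\bigoplus_{E-*}\Lie_j\Z[K]\To\Lie_j\Z[E\wedge K],$$
which is a stable equivalence by (F1). The general case follows as in (1). Hence $A\to B$ induces stable equivalences on the kernels of the two towers. This proves (2) for finite $c$ by induction, and for $c=\infty$ by (1).

(3) For finite $c$ we have $U(A\otimes\M[E])=(UA)(E\wedge-)$, and $U\M[S^0]=N_c$ by (\ref{magnus}). So (F1) applies. For $c=\infty$ we use (1), together with the fact that $N_\infty\to N_d$ is an isomorphism on $\pi_i$ for $2^i\leq d$, by (F3).
\end{proof}

Let $B$ be a flat Magnus algebra, regarded as a constant simplicial object. By Definition \ref{flatdef} there is a family $x_e\in G(B)$, $e\in E-*$, whose first components form a basis of $B(1)$. We call it a \emph{basic family}. Let $Q_E$ be the coproduct of copies of $Q$ indexed by $E-*$. By Lemma \ref{generic} the elements $x_e$ and $1+e$ define morphisms of flat algebras
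\begin{equation}\label{zigzag}
B\longleftarrow Q_E\To\M[E]
\end{equation}
which are isomorphisms in arity $1$.

\begin{lem}\label{basic}
The module map $N_c\wedge E\to UB$ defined by a basic family is a stable equivalence.
\end{lem}

\begin{proof}
It factors through $UQ_E$, and so does the stable equivalence $N_c\wedge E\to U\M[E]$, by means of the same map $N_c\wedge E\to UQ_E$. Both arrows in (\ref{zigzag}) are weak equivalences by Lemma \ref{key} (2).
\end{proof}

\section{The equivalence with modules}\label{pmodel}

\begin{proof}[Proof of Theorem \ref{model}]
(1) By Lemma \ref{generic} the functor $U$ has a left adjoint $L$, formed in each simplicial degree, with $L(N_c\wedge\Gamma^K)=Q^K$. Call an $N_c$-module \emph{free} if in each simplicial degree it is a wedge of modules $N_c\wedge\Gamma^K$. By Proposition \ref{closure} the functor $L$ carries free modules to flat algebras.

The unit $F\to ULF$ is a stable equivalence when $F$ is free. By (F1) it suffices to check this for $F=\bigvee_\lambda N_c\wedge\Gamma^{K_\lambda}$. Put $E=\bigvee_\lambda K_\lambda$. The inclusions $K_\lambda\wedge\Sph\to\Gamma^{K_\lambda}$ of wedges into products induce a stable equivalence $N_c\wedge E\to F$, by (F1) and (F2). Its composite with the unit is defined by a family in $G(LF)$ whose first components are the elements $\xi_k$, $k\in K_\lambda-*$. This family is basic, so Lemma \ref{basic} applies.

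Let $RF\to F$ be the diagonal of the resolution of a module $F$ by the comonad
$$F\longmapsto\bigvee_{r\geq0}N_c\wedge\Gamma^{r_+}\wedge F(r_+).$$
Then $RF$ is free. The map $RF\to F$ is a weak equivalence at each $K$, because there the resolution has an extra degeneracy. So we have natural stable equivalences
$$F\longleftarrow RF\To ULRF.$$
In particular $LR$ preserves weak equivalences. Taking $F=UA$, the triangle identity shows that the natural morphism $LRUA\to A$ is a weak equivalence for every simplicial Magnus algebra $A$. Thus $U$ and $LR$ are inverse to each other up to natural weak equivalences. Since $LR$ takes flat values, both assertions of (1) follow.

(2) Fix $B$ in $\C{sflat}_c$. For flat $A$ the module $U(A\otimes B)$ is the diagonal of $[q]\mapsto U(A\otimes B_q)$. Choose a basic family in $B_q$. By (\ref{zigzag}) and Lemma \ref{key} there are stable equivalences of modules
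$$U(A\otimes B_q)\longleftarrow U(A\otimes Q_E)\To U(A\otimes\M[E])\longleftarrow E\wedge UA,$$
which are natural in $A$. This has two consequences.

First, $-\otimes B$ preserves weak equivalences. Hence the localization $\mathcal D$ of $\C{sflat}_c$ is symmetric monoidal, \cite{Lu} 4.1.7.4. Second, the endofunctor $-\otimes B$ of $\mathcal D$ is a geometric realization of functors equivalent to $E\wedge-$. So it preserves all colimits.

By (1), $\mathcal D$ is the $\infty$-category of connective $N_c$-modules, and its unit is $N_c$. Its stabilization is the $\infty$-category of all $N_c$-modules. This inherits a symmetric monoidal structure which preserves colimits in each variable, \cite{Lu} 4.8.2, and whose unit is a compact generator. By \cite{Lu} 7.1.2.7 such a category is, as a symmetric monoidal $\infty$-category, the category of modules over the $E_\infty$-ring of endomorphisms of its unit. This gives the $E_\infty$-structure on $N_c$.

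Finally $\M[-]$ is symmetric monoidal. By Lemma \ref{key} (3) it induces a colimit preserving functor from pointed spaces to $\mathcal D$. There is an essentially unique symmetric monoidal functor of this kind, \cite{Lu} 4.8.2.11, and $N_c\wedge\Sigma^\infty(-)$ is one.
\end{proof}

\section{The least nilpotency class}\label{pclass}

We write $\gamma_j$ and $\Lie_j$ for the $\Gamma$-spaces $K\mapsto\gamma_j\free{K}$ and $K\mapsto\Lie_j\Z[K]$. The substitution (\ref{subst}) restricts to pairings $\gamma_i\wedge\gamma_j\to\gamma_{ij}$. These induce the composition pairings $\Lie_i\wedge\Lie_j\to\Lie_{ij}$.

We need the following part of Kan's computation of the derived functors of the Lie powers of $\Z$. It is the integral form of the description of the lambda algebra in \cite{six}. See \cite{Mi} Section 5 for the full statement.
\begin{itemize}
\item[(F5)] Let $j>1$. Then $\pi_*\Lie_j=0$ unless $j$ is a prime power. For $j=p^t$ the groups $\pi_i\Lie_j$ are $\Z/p$-vector spaces, and they vanish for $i<t(2p-3)$. Moreover $\pi_t\Lie_{2^t}=\Z/2$, generated by the $t$-fold composition product of the generator of $\pi_1\Lie_2$.
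\end{itemize}

\begin{proof}[Proof of Theorem \ref{class}]
The case $c=\infty$ is clear. Let $2^{s-1}\leq c<2^s$. The fibre of $\Sph\simeq N_\infty\to N_c$ is $\gamma_{c+1}$, and $\pi_i\gamma_{c+1}=0$ for $i<s$ by (F3). We compute $\pi_s\gamma_{c+1}$.

By (F3) the groups $\pi_i\gamma_{2^s+1}$ vanish for $i\leq s$. So $\pi_s\gamma_{2^s}\cong\pi_s\Lie_{2^s}=\Z/2$. Let $2^{s-1}<j<2^s$. If $\pi_*\Lie_j\neq0$ then $j=p^t$ with $p$ odd, and
$$t(2p-3)>t\lceil\log_2p\rceil\geq s.$$
Hence $\pi_s\Lie_j=0$ and $\pi_{s+1}\Lie_j$ is odd torsion. Descending induction on $j$, with the exact sequences
$$\pi_{s+1}\Lie_j\To\pi_s\gamma_{j+1}\To\pi_s\gamma_j\To\pi_s\Lie_j,$$
now gives $\pi_s\gamma_{c+1}\cong\pi_s\gamma_{2^s}=\Z/2$.

Since $N_1=H\Z$, the generator of $\pi_1\gamma_2$ maps to the Hopf class $\eta\in\pi_1\Sph$. By (F5) its $s$-th power generates $\pi_s\gamma_{2^s}$. So $\Sph\to N_c$ is an isomorphism on $\pi_i$ for $i<s$, and there is an exact sequence
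$$\pi_{s+1}\Sph\To\pi_{s+1}N_c\To\Z/2\stackrel{\eta^s}{\To}\pi_s\Sph\To\pi_sN_c\To0.$$
We have $\eta^3\neq0$ and $\eta^4=0$, see \cite{To}. For $s\leq3$ the unit is therefore not injective on $\pi_s$. For $s\geq4$ it is bijective on $\pi_s$ and not surjective on $\pi_{s+1}$. So the largest admissible $k$ is $s-1$ for $s\leq3$, and $s$ for $s\geq4$. This is the assertion.
\end{proof}

\section{The construction of the smash product operation}\label{construction}

\begin{lem}\label{cover}
The augmentation $W_nX\to\Sing X$ is an $(n-1)$-connected cover.
\end{lem}

\begin{proof}
Each $\bot_n^{p+1}X$ is $(n-1)$-connected, hence so is $W_nX$. After applying $\Sing\map(S^n,-)$ the resolution acquires an extra degeneracy. By (F4) the augmentation therefore induces a weak equivalence on $n$-fold loop spaces.
\end{proof}

\begin{lem}\label{loopflat}
If $V$ is $(n-1)$-connected then $\Ob{n}\M[V]$ is flat.
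\end{lem}

\begin{proof}
Fix a simplicial degree $q$. For a pointed simplicial set $Y$ let $\Theta Y$ be the set of pointed maps $\Delta^q_+\wedge S^n\to|Y|$. Put $A=\M[V]$. We must show that $\Theta A$ is flat. We begin with two observations.

(a) The functor $\Theta$ carries a surjection of simplicial groups with $(n-1)$-connected kernel to a surjection. Indeed its realization is a Serre fibration which is onto on $\pi_n$. So a map can be lifted over $S^n$, and the lift extends along the acyclic cofibration $S^n\to\Delta^q_+\wedge S^n$.

(b) If $\Phi$ is an additive functor from presheaves to abelian groups, then $\Phi A$ is $(n-1)$-connected. Indeed the chain complex of $A$ consists of projective presheaves, by (\ref{split}), and it is exact below degree $n$. So it splits below degree $n$.

We check condition (1) of Definition \ref{flatdef}. By Lazard's criterion, in the form of \cite{CB} 4.1, it suffices to show that every map from a finitely presented presheaf $N$ to $\Theta A$ factors through a finite sum of the $P_i$. The groups $\Hom(N,P_i)$ are finitely generated. They vanish for large $i$, since $P_i(J)=0$ for $|J|<i$. Choosing generators we obtain a map $u\colon N\to P$ to a finite sum of the $P_i$, through which every map from $N$ to a sum of the $P_i$ factors. Thus $\Hom(P,A)\to\Hom(N,A)$ is onto. Its kernel is $(n-1)$-connected by (b). Since $\Theta$ preserves finite limits, (a) shows that $\Hom(P,\Theta A)\to\Hom(N,\Theta A)$ is onto, as required.

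For condition (2), note that the group underlying $|\Z[V]|$ is $\Z[|V|]$. A map from a compact space lands in a finite subcomplex, so its coefficients are bounded. Hence $\Theta A(1)$ is a group of bounded integer-valued functions on the set $(\Delta^q_+\wedge S^n)\times|V|$. By N\"obeling's theorem \cite{No} the bounded integer-valued functions on any set form a free abelian group. So $\Theta A(1)$ is free.

For condition (3), put $B=A^{(I)}$. This is a truncation of $\M[V^{\wedge I}]$. So the maps $G(B_{\leq j})\to G(B_{\leq j-1})$ are onto, and their kernels $\Lp_j(B)$ are $(n-1)$-connected by (b). By (a), $G(\Theta B)=\lim_j\Theta G(B_{\leq j})$ is the limit of a tower of surjections. Hence it maps onto $\Theta B(1)=\Theta A(I)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Flatness follows from the last two lemmas.

We first define the structure on $W_n$. Write points of $\bot_nX$ as pairs $(f,s)$, so that the counit is $(f,s)\mapsto f(s)$ and the comultiplication is $(f,s)\mapsto((f,-),s)$. A permutation $\sigma\in\sym{n}$ acts naturally on $\bot_n$ by
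$$\sigma(f,s)=(f\sigma^{-1},\sigma s).$$
The counit is invariant, and the comultiplication is equivariant for the diagonal action on $\bot_n\bot_n$. The actions of $\sym{n}^{p+1}$ on $\bot_n^{p+1}$ therefore assemble to a left action of $E\sym{n}$ on $W_nX$. In particular the constant subgroup $\sym{n}$ acts.

The natural maps
$$\mu\colon\bot_nX\wedge\bot_mY\To\bot_{n+m}(X\wedge Y),\qquad(f,s)\wedge(g,t)\longmapsto(f\wedge g,s\wedge t),$$
are associative, unital and equivariant, and they commute with counits and comultiplications. Since $\tau_\wedge(f\wedge g)=(g\wedge f)\tau_{n,m}$, they satisfy
\begin{equation}\label{twist}
\mu\circ\tau_\wedge=\tau_{n,m}\circ(\tau_\wedge)_*\circ\mu.
\end{equation}
Iterating $\mu$ and applying $\Sing$ we obtain maps $\mu\colon W_nX\wedge W_mY\to W_{n+m}(X\wedge Y)$ over $X\wedge Y$. They are associative, they have the unit $W_0S^0=S^0$, they are $E\sym{n}\times E\sym{m}$-equivariant, and they satisfy (\ref{twist}).

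A $q$-simplex of $\Pi^c_nX$ of arity $I$ is a family of maps $x\colon S^n\to|\M[W_nX](I)|$, parametrized by $\Delta^q$. We omit the parameter and define
\begin{align*}
(x\wedge y)(s\wedge t)&=\mu_*(x(s)\otimes y(t)),\\
(\sigma^*x)(s)&=\sigma^{-1}_*x(\sigma s).
\end{align*}
Here we use $\M[W_nX]\otimes\M[W_mY]\cong\M[W_nX\wedge W_mY]$ and the fact that realization preserves products. The first formula is bilinear. Both define morphisms of Magnus algebras, because all operations in $\Pi_n^c$ are pointwise. Associativity, unitality and equivariance follow from those of $\mu$. By (\ref{twist}),
$$\tau_{n,m}^*(y\wedge x)(s\wedge t)=(\tau_{n,m}^{-1})_*\mu_*(y(t)\otimes x(s))=(\tau_\wedge)_*\mu_*(x(s)\otimes y(t)).$$
This is the commutativity formula.

Finally the maps $s\mapsto(f,s)$, $f\in\Omega^nX$, define a simplicial map
\begin{equation}\label{iota}
\Omega^nX\wedge S^n\To\Sing\bot_nX\To W_nX
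\end{equation}
which lifts the evaluation. We let $\iota$ be the morphism $\M[\Omega^nX]\to\Ob{n}\M[\Omega^nX\wedge S^n]$ of (\ref{susp}), followed by the morphism induced by (\ref{iota}). The formulas above give $\sigma^*\iota(f)=\iota(f\sigma)$ and $\iota(f)\wedge\iota(g)=\iota(f\wedge g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{type}]
Put $W=W_nX$. The left arrow sends $x\otimes b$ to $s\mapsto x(s)\otimes b$, and the right arrow is (\ref{susp}). We let $\sym{n}$ act on $W$ and on all spheres. The formulas of the previous proof show that both arrows are equivariant and multiplicative. All three objects are flat, by Proposition \ref{closure} and Lemma \ref{loopflat}. In arity $1$ the arrows are
$$\Ob{n}\Z[W]\otimes\Z[S^n]\To\Ob{n}\Z[W\wedge S^n]\longleftarrow\Z[W].$$
Since $W$ is $(n-1)$-connected, both induce on homotopy groups the suspension isomorphism $\tilde H_iW\cong\tilde H_{i+n}(W\wedge S^n)$, up to sign. By Lemma \ref{key} (2) they are weak equivalences. The description of $U\Pi^c_nX$ now follows from Theorem \ref{model} (2) and Lemma \ref{cover}.

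(1) For a connective spectrum $Z$, the $k$-type of $N_c\wedge Z$ is the $k$-type of $(\tau_{\leq k}N_c)\wedge Z$. So $c\geq c(k)$ is sufficient, by Theorem \ref{class}. For $X=S^n$ the map in question is induced by $\Sph\to N_c$. So the condition is also necessary.

(2) By (\ref{magnus}) we have $G(\Pi^c_nX)=\Ob{n}N_c(W)$. By (F3) the group $\gamma_{c+1}\free{W}$ is $(n+k)$-connected. So for $i\leq k$
$$\pi_iG(\Pi^c_nX)\cong\pi_{n+i}\free{W}\cong\pi_{n+i+1}(W\wedge S^1).$$
This is $\pi_{n+i}X$ by Freudenthal's theorem, since $i\leq n-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{action}]
By (F4) we have $\mathcal A_n(S^m)\simeq\Ob{n}(S^m\wedge S^n)$. So the first assertion follows from Freudenthal's theorem. For a simplex $(\alpha,g)$ of $\mathcal A_n(K)$ we define, again omitting the parameter in $\Delta^q$,
$$\big((\alpha,g)^*(x_k)_k\big)(s)=g_*^{-1}x_{k'}(s'),\qquad\text{where }\alpha(s)=k'\wedge s'.$$
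This is a right action by morphisms of Magnus algebras, and $(\sigma,\sigma)$ acts as $\sigma^*$. The formula for the smash product follows from the $E\sym{n}\times E\sym{m}$-equivariance of $\mu$.
\end{proof}

\section{The comparison in order two}\label{pcompare}

Here $c=2$. Let $C$ be a quadratic pair module with $C_{(0)}=\Z_{nil}[E']$, and let $E\to E'$ be a pointed map. We write $C|_E$ for the pull-back of $C$ to $\Z_{nil}[E]$. If $E$ generates $h_0C$, then $C|_E\to C$ is a quasi-isomorphism. A quasi-isomorphism which is the identity on the $(0)$-level is an isomorphism.

Let $r\geq3$, let $V$ be an $(r-1)$-connected simplicial set, let $E$ be a pointed set, and let $u\colon E\wedge S^r\to V$ be a map. We attach two quadratic pair modules to $u$. The first is
$$B(u)=\Pi_{r+1,*}(|V|\wedge S^1)|_E,$$
formed along $e\mapsto u(e\wedge-)\wedge S^1$. The second, $C(u)$, is the construction (\ref{fibre}) for the morphism $\M[E]\to\Ob{r}\M[V]$ given by $u$.

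\begin{lem}\label{BC}
There is a natural isomorphism $B(u)\cong C(u)$ which is the identity on the $(0)$-level.
\end{lem}

\begin{proof}
Let $\pi$ be the fundamental group of the homotopy fibre of
$$E\wedge S^1\To\map(S^r,|V|\wedge S^1).$$
Its elements are represented by pairs $(f,F)$, as in the definition of $\Pi_{r+1,1}$ in \cite{BM3} Section 6. Homotopies of $f$ suspend to tracks with trivial Hopf invariant, \cite{BM1} 3.6. So there is a homomorphism $\pi\to B(u)_1$. By (F3), $\pi$ is also the group of components of the homotopy fibre of $\free{E}\to\Ob{r}\free{V}$. So by (\ref{magnus}) there is a homomorphism $\pi\to C(u)_1$.

The boundary $\pi\to\free{E}$ has kernel $\pi_{r+1}V$. Its cokernel is the subgroup of $\pi_rV$ generated by $E$. Both homomorphisms cover $\free{E}\to N_2(E)$ and induce isomorphisms on the kernel and on the cokernel of the boundary. For $B(u)$ this is \cite{BM1} 5.1. For $C(u)$ it holds because $\gamma_3\free{V}$ is $(r+1)$-connected. Hence both homomorphisms are onto, and their kernels are the images of two natural sections $\gamma_3\free{E}\to\pi$.

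The two sections differ by a natural function $\gamma_3\free{E}\to\pi_{r+1}V$. To see that it vanishes we may take $u$ to be the identity of $E\wedge S^r$. Then $\pi_{r+1}V=\Z[E]\otimes\Z/2$, and its elements are detected by the pointed maps $E\to S^0$. So we may take $E=S^0$, where $\gamma_3\free{E}$ is trivial. Thus $B(u)_1\cong C(u)_1$ over $N_2(E)$.

The two operators $P$ differ by a natural map $\Z[E]^{\otimes2}\to\pi_{r+1}V$. As before we may take $E=S^0=\{*,e\}$ and $V=S^r$. Then $B(u)_1\cong C(u)_1\cong\Z/2$. In $B(u)$ the element $P(e\otimes e)$ is the Hopf class, \cite{BM3} Section 6. So it suffices to prove that $P$ is onto in $C(u)$.

Let $A=\Ob{r}\M[S^r]$. It is flat, so (\ref{four}) is exact in each simplicial degree. An element of $C(u)_1$ is represented by a loop in $G(A)$. Since $\pi_1A(1)=0$, we may assume that the loop lies in $PA(2)$. It then lifts to a path in $A(2)$ from $0$ to a point of
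$$\Ker P=\Delta A(1)+(1+\tau)A(2).$$
Now $A(2)$ is connected and $\pi_0A(1)$ is generated by $e$. So the path can be continued inside $\Ker P$ to a multiple of $\Delta e=e\otimes e$. The given element is therefore a multiple of $P(e\otimes e)$.
\end{proof}

\begin{lem}\label{unique}
Let $m\geq0$, and let $D$ be a functor from $\C{Top}^*$ to quadratic pair modules. Assume that $h_1D$ inverts pointed homotopy equivalences, that $h_1D(*)=0$, and that the two retractions embed $h_1D(S^m\vee S^m)$ in $h_1D(S^m)^2$. Then two natural morphisms $\Pi_{m,*}\to D$ which agree on the $(0)$-level are equal.
\end{lem}

\begin{proof}
Since $h_1$ is central, their difference is a natural homomorphism $d\colon\Pi_{m,1}Y\to h_1DY$. It vanishes on the image of $P$. By \cite{BM3} Section 14, the group $\Pi_{m,1}Y$ is generated by this image and by $\pi_{m,1}Y$, where $\pi_{m,*}$ is the non-additive secondary homotopy group.

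Let $m=0$. Then $\pi_{0,1}Y$ consists of classes of paths, and each comes from the universal path in $I_+$. This path is sent to zero by the homotopy equivalence $I_+\to S^0$. So $d=0$.

Let $m\geq1$. An element $[0,F]$ in the kernel of $\partial\colon\pi_{m,1}Y\to\pi_{m,0}Y$ is the image, under the map defined by $F$, of the canonical null-homotopy in the cone on $S^m$. So $d$ vanishes on this kernel. Since $d$ kills the image of $P$, it descends to a conjugation invariant homomorphism on the kernel of $\pi_{m,0}Y\to\pi_mY$. This kernel is normally generated by the elements
$$-a+b\quad(a\simeq b),\qquad-(a,b)\nabla+a+b,$$
where $a,b\in\Omega^mY$ and $\nabla$ is the pinch map. An element of the first kind comes from $Y=I_+\wedge S^m$, where it is killed by the homotopy equivalence $I_+\wedge S^m\to S^m$. So $d$ vanishes on it. An element of the second kind comes from $Y=S^m\vee S^m$, where both retractions carry it to an element of the first kind. So $d=0$.
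\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
Put $E=\Omega^nX$ and $W=W_nX$. Let $u\colon E\wedge S^{n+3}\to W\wedge S^3$ be the suspension of (\ref{iota}).

We use two results of \cite{BM1} Section 6. The additivization functors preserve weak equivalences between $0$-free objects. For an $(n-1)$-connected CW-complex $Z$ and any $n\geq0$, the suspension $\Pi_{n,*}Z\to\Pi_{n+1,*}(S^1\wedge Z)$ is a quasi-isomorphism. By the first result $\Pi_{n,*}|W|\to\Pi_{n,*}X$ is a quasi-isomorphism. Applying the second result four times and permuting coordinates, we get a quasi-isomorphism $\Pi_{n,*}|W|\to\Pi_{n+4,*}(|W|\wedge S^4)$ with $f\mapsto f\wedge S^4$. Pulling back along (\ref{iota}) gives
$$\Pi_{n,*}X\cong(\Pi_{n,*}|W|)|_E\cong B(u).$$

On the other hand, there is a natural morphism
$$\Ob{3}(\Pi_n^2X\otimes\M[S^3])\To\Ob{n+3}\M[W\wedge S^3]$$
under $\M[E]$. It induces a weak equivalence on $G$. This follows from (F4), because $G(\Pi_n^2X\otimes\M[S^3])$ is the diagonal of $[p]\mapsto\Ob{n}N_2(W\wedge S^3_p)$. Hence $\Sec_nX\cong C(u)$. Lemma \ref{BC} now gives the isomorphism $\Pi_{n,*}X\cong\Sec_nX$. In particular $h_1\Sec_nX\cong\pi^s_{n+1}X\free{n}$.

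It remains to compare the actions and the multiplications. By naturality we may take $g$ to be the identity of $S^n$. The functors
$$Y\mapsto\Sec_mY,\qquad Y\mapsto\Sec_{n+m}(S^n\wedge Y),\qquad Y\mapsto\Sec_{m+n}(Y\wedge S^n)$$
satisfy the hypotheses of Lemma \ref{unique}, by the formula for $h_1$. In each case the two natural morphisms to be compared agree on the $(0)$-level, where they are induced by $f\mapsto f\sigma$, by $f\mapsto g\wedge f$, and by $f\mapsto f\wedge g$, respectively. So they are equal.
\end{proof}

\end{document}
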